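\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Limit Payoffs and the Sharp Rate of Convergence for Uniformly Strict Equilibrium in Repeated Games with Private Monitoring and Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McLean, Obara and Postlewaite identify the limit payoff set of uniformly strict perfect public equilibria under an interior point condition. We remove this condition and determine the worst-case speed of convergence. In every finite game, the payoff set converges at a polynomial rate to a set defined by static programs. Under the interior point condition, and in all two-player games, the distance to the limit is $O((1-\delta)^{1/3})$ for any monitoring structure. The exponent $1/3$ is optimal, even under the hypotheses of their folk theorem, where it improves to $1/2$ if certain payoff ties are excluded. With three players and no interior point, no positive exponent is valid for all games.

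\medskip
JEL Classifications: C72, C73, D82
\end{abstract}

\section{Introduction}

A limit theorem for repeated games describes what arbitrarily patient players can achieve. To apply it at a given discount factor, one must know how large the approximation error is. This matters especially for equilibria with strict incentives, since strictness requires additional variation in continuation payoffs, and such variation is costly.

This paper studies the \emph{$\eta$-uniformly strict perfect public equilibria} of McLean, Obara and Postlewaite \cite{mop} (henceforth MOP). Players observe private signals and send public messages, and each nontrivial one-shot deviation must cost at least $\eta$. MOP bound the equilibrium payoff set $E^\eta(\delta)$ by a convex set $Q^\eta$. Their main theorem says that $E^\eta(\delta)$ converges to $Q^\eta$ as $\delta\to1$ if $Q^\eta$ has an interior point. It gives no rate.

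We obtain three results. First, under the same hypothesis, every point at least $C(1-\delta)^{1/3}$ inside $Q^\eta$ is an equilibrium payoff, where $C$ does not depend on $\eta$ or $\delta$ (Theorem \ref{cube}). The exponent is optimal for every $\eta>0$ (Theorem \ref{sharp}). Second, $E^\eta(\delta)$ converges in every game, at a polynomial rate, to a set $Q^\eta_*$ that can be smaller than $Q^\eta$ (Theorem \ref{general}). One might hope that the exponent $1/3$ also holds in this generality. It does for two players, but for three players it fails, and so does every other fixed exponent (Theorem \ref{slow}). Third, MOP's folk theorem holds with the optimal exponent $1/3$, and with exponent $1/2$ when there are no ties at the players' best payoffs (Theorem \ref{folk}).

The exponent $1/3$ has the following origin. Suppose we tolerate an error $\epsilon$. Near a boundary point with normal $\lambda$, player $j$'s continuation payoff may have to move by about $(1-\delta)/\max\{|\lambda_j|,\epsilon\}$. If we smooth $Q^\eta$ with a ball, we must allow for the largest such move in every direction, which requires $1-\delta\lesssim\epsilon^4$. But the large moves occur along a known axis and only for a narrow band of normals. Smoothing with a sum of thin ellipsoids, one for each player and each dyadic scale, requires only $1-\delta\lesssim\epsilon^3$.

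Folk theorems with private monitoring and communication include \cite{c}, \cite{km} and \cite{t}. Like MOP, we rely on the recursive methods of \cite{aps}, \cite{flm} and \cite{fl}. The definition of $Q_*^\eta$ through successively smaller affine subspaces is an adaptation of the algorithm of Fudenberg, Levine and Takahashi \cite{flt} for public monitoring. What we add to that idea is the treatment of uniform strictness and the upper and lower bounds on the rate. The linear programming structure of the pure-strategy problem has been used in \cite{htv} to show that the limit set is a polytope.

The closest work on rates is H\"orner and Takahashi \cite{ht}, to whom we owe the approach of weighing curvature against the size of transfers. For the folk theorem with public monitoring and full rank conditions, they obtain the order $(1-\delta)^{1/4}$ for the whole payoff set and $(1-\delta)^{1/2}$ for strictly individually rational payoffs.\footnote{Their bounds concern mixed-strategy equilibria, and they report both as tight in that setting. Uniformly strict equilibria are pure, and our proofs use the finiteness of the set of pure profiles. We do not analyze mixed equilibria or revisit their examples.} Sugaya and Wolitzky \cite{sw} show that essentially the latter speed limit applies to all Nash equilibria under full support monitoring. Theorems \ref{cube} and \ref{general} need no rank or identifiability condition, and they apply whether or not a folk theorem holds.

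\section{Preliminaries}

\subsection{The Repeated Game with Communication}

\textbf{Stage Game}

\medskip

We use MOP's model. Each player $i\in N=\{1,\dots,n\}$, $n\ge2$, has finite sets $A_i$, $S_i$ and $M_i$ of actions, private signals and messages, with products $A$, $S$ and $M$. An action profile $a$ yields payoffs $g(a)\in\R^n$ and a signal profile drawn from $p(\cdot|a)$, whose marginals have full support. The players then send public messages simultaneously. A \emph{stage strategy} is a pair $b_i=(a_i,\rho_i)$ with $\rho_i:S_i\to M_i$. We write $\Ex_b$ for the expectation over messages under the profile $b=(a,\rho)$.

Pure minmax payoffs are normalized to $0$. Let $V=\mathrm{co}\,g(A)$, $V^*=\{v\in V:v\ge0\}$ and $\bar g=\max_a\|g(a)\|$. Norms are Euclidean, and $e^i$ is the $i$th unit vector.

\medskip

\textbf{Repeated Game}

\medskip

A public strategy assigns a stage strategy to each history of message profiles. Payoffs are discounted averages with discount factor $\delta$, and there is no public randomization. Throughout,
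\[
\gamma=(1-\delta)/\delta .
\]

\subsection{Uniformly Strict Equilibrium and Schemes}

A \emph{deviation} by $i$ from $b$ is a profile $b'=(b_i',b_{-i})$ with $b'_i\ne b_i$. Its action profile is denoted $a'$. It is \emph{nontrivial} with respect to $w:M\to\R^n$ if $a'\neq a$, or if the vector $w(m)$ has different distributions under $b$ and $b'$.

\begin{definition}[MOP]
Let $\eta\ge0$. A profile of public strategies is an $\eta$-uniformly strict perfect public equilibrium ($\eta$-USPPE) if, after every public history, the prescribed profile $b$ and the continuation payoffs $w:M\to\R^n$ satisfy
\begin{equation}\label{ic}
g_i(a)+\gamma^{-1}\Ex_bw_i-\eta\ \ge\ g_i(a')+\gamma^{-1}\Ex_{b'}w_i
\end{equation}
for every $i$ and every deviation by $i$ that is nontrivial with respect to $w$.
\end{definition}

The set $E^\eta(\delta)$ of $\eta$-USPPE payoffs is compact and possibly empty (MOP, Lemma 2). The following change of variables removes $\delta$ from the incentive constraints.

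\begin{definition}
A function $z:M\to\R^n$ is a \emph{scheme} for $b=(a,\rho)$ if $\Ex_bz=g(a)$ and
\[
\Ex_{b'}z_i\ge g_i(a')+\eta
\]
for every $i$ and every deviation by $i$ that is nontrivial with respect to $z$. The set of schemes for all $b$ is $\mathcal Z^\eta$.
\end{definition}

Thus a scheme is an unbiased estimate of the stage payoffs that overstates the payoff of any deviator by at least $\eta$.

\begin{lemma}\label{rec}
(i) If $v\in E^\eta(\delta)$, there is a scheme $z$ for the first-period profile such that the continuation payoffs are
\begin{equation}\label{cont}
w(m)=v+\gamma(v-z(m))\in E^\eta(\delta).
\end{equation}
(ii) Suppose that $W$ is bounded and that each $v\in W$ has a scheme $z$ with $v+\gamma(v-z(m))\in W$ for all $m$. Then $W\subseteq E^\eta(\delta)$.
\end{lemma}

\begin{proof}
If $w=v+\gamma(v-z)$, then $v=(1-\delta)z(m)+\delta w(m)$ for all $m$, and $w$ and $z$ have the same nontrivial deviations. Hence $v=(1-\delta)g(a)+\delta\Ex_bw$ and (\ref{ic}) hold if and only if $z$ is a scheme for $b$. Continuations of an $\eta$-USPPE are $\eta$-USPPE, so (i) follows. For (ii), iterate the decomposition to define strategies, as in \cite{aps}. Since $W$ is bounded, the promised payoffs are the actual payoffs after every history.
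\end{proof}

The set of nontrivial deviations depends on the whole vector $z$. This links the players' constraints, but only in finitely many ways.

\begin{lemma}\label{poly}
$\mathcal Z^\eta$ is a finite union of products $\prod_iZ_i$, where $Z_i=\{z_i\in\R^M:F_iz_i\le f_i(\eta)\}$, the matrix $F_i$ is independent of $\eta$, and $f_i$ is affine in $\eta$.
\end{lemma}

\begin{proof}
Fix $b$ and a partition of $M$. Let $Z_i$ consist of the $z_i$ that are constant on cells, satisfy $\Ex_bz_i=g_i(a)$, and satisfy $\Ex_{b'}z_i\ge g_i(a')+\eta$ for each deviation by $i$ that changes her action or the distribution over cells. Each $z\in\prod_iZ_i$ is a scheme, since changing the distribution of $z$ requires changing the distribution over cells. Conversely, each scheme belongs to the product defined by its own level sets.
\end{proof}

\section{The Limit Payoff Set and the Rate of Convergence}

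\subsection{Constructing the Bounding Set}

For an affine subspace $L\subseteq\R^n$ and $\lambda\in\R^n$, define
\begin{align*}
k_L(\lambda)&=\sup\Big\{\min_m\lambda\cdot z(m):\ z\in\mathcal Z^\eta,\ z(M)\subseteq L\Big\},\\
Q(L)&=\{v\in L:\ \lambda\cdot v\le k_L(\lambda)\text{ for all }\lambda\in\R^n\},
\end{align*}
with $\sup\emptyset=-\infty$. Any scheme for $(a,\rho)$ satisfies
\begin{equation}\label{basic}
\min_m\lambda\cdot z(m)\le\lambda\cdot g(a),\qquad
\max_mz_i(m)\ge g_i(a_i',a_{-i})+\eta\mathbf 1[a_i'\ne a_i]
\end{equation}
for all $a_i'$. So $Q(L)$ is a compact convex subset of $V^*$. By Lemma \ref{poly}, $k_L(\lambda)$ is the largest value of finitely many linear programs, each bounded above. It is therefore attained whenever it is finite.

Write $k=k_{\R^n}$ and $Q^\eta=Q(\R^n)$. These are MOP's score and bounding set, as the substitution $x=v-z$ in their program shows. Now put
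\[
L_0=\R^n,\qquad L_{t+1}=\mathrm{aff}\,Q(L_t),\qquad L_*=L_{n+1},\qquad Q^\eta_*=Q(L_*),
\]
with $Q(\emptyset)=\emptyset$. The dimension of $L_t$ falls at each step until the sequence becomes constant, so $\mathrm{aff}\,Q_*^\eta=L_*$. We have $Q_*^\eta\subseteq Q^\eta$, with equality if $Q^\eta$ has an interior point.

\begin{theorem}\label{bound}
For all $\eta\ge0$ and $\delta\in(0,1)$, $E^\eta(\delta)\subseteq Q_*^\eta$.
\end{theorem}

\begin{proof}
It suffices to show that $\emptyset\ne E^\eta(\delta)\subseteq L$ implies $E^\eta(\delta)\subseteq Q(L)$. Let $v$ maximize $\lambda\cdot v$ on $E^\eta(\delta)$, and take $z$ as in (\ref{cont}). Then $z(m)=v-(w(m)-v)/\gamma\in L$. Also $\lambda\cdot w(m)\le\lambda\cdot v$, so $\lambda\cdot z(m)\ge\lambda\cdot v$ for all $m$. Hence $k_L(\lambda)\ge\lambda\cdot v$.
\end{proof}

We next bound the size of nearly optimal schemes, coordinate by coordinate. We use a special case of Hoffman's bound \cite{hoff}: for each matrix $F$ there is a constant $c_F$ such that every solvable system $Fy\le f$ has a solution with $\|y\|\le c_F\|f\|$.

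\begin{lemma}\label{size}
There is a constant $H\ge\bar g$, independent of $\eta$, with the following property. Suppose that $Q^\eta$ has an interior point, $\|\lambda\|=1$ and $0<\epsilon\le1$. Obtain $\mu$ from $\lambda$ by setting to $0$ the coordinates with $|\lambda_j|<\epsilon$. Then some scheme $z$ satisfies, for all $m$, $j$ and $v\in V$,
\begin{gather}
|z_j(m)|\le H/|\lambda_j|\ \text{ if }|\lambda_j|\ge\epsilon,\qquad |z_j(m)|\le H\ \text{ otherwise},\label{coord}\\
\lambda\cdot(v-z(m))\le\mu\cdot v-k(\mu)+2nH\epsilon.\label{score}
\end{gather}
\end{lemma}

\begin{proof}
Since $V$ is not a point, some player $i$ has two actions. By (\ref{basic}), $v_i\ge\eta-\bar g$ on $Q^\eta$, so $\eta\le2\bar g$. Thus the vectors $f_j(\eta)$ of Lemma \ref{poly} are bounded uniformly in $\eta$. Also $|k(\mu)|\le\bar g$, by (\ref{basic}) and because $Q^\eta$ is a nonempty subset of $V$.

Choose a product $\prod_jZ_j$ in which $k(\mu)$ is attained. Let $I=\{j:\mu_j\ne0\}$. The substitution $y_j=|\mu_j|z_j$ shows that the system
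\[
F_jy_j\le|\mu_j|f_j(\eta)\quad(j\in I),\qquad
\sum_{j\in I}\mathrm{sgn}(\mu_j)\,y_j(m)\ge k(\mu)\quad(m\in M)
\]
is solvable. Its matrix depends only on the product and on the signs of the coordinates of $\mu$, so it belongs to a fixed finite list. Its right-hand side is uniformly bounded. Hence it has a solution with entries bounded by a uniform constant $H\ge\bar g$. Put $z_j=y_j/|\mu_j|$ for $j\in I$. For $j\notin I$, use Hoffman's bound to choose $z_j\in Z_j$ with entries bounded by $H$, enlarging $H$ if necessary.

Then $z$ is a scheme that satisfies (\ref{coord}) and $\mu\cdot z(m)\ge k(\mu)$. Finally, $(\lambda-\mu)\cdot(v-z(m))$ is a sum over $j\notin I$ of terms that are at most $2H\epsilon$. This gives (\ref{score}).
\end{proof}

\subsection{Limit Results with Rates}

Let $Q$ be a nonempty compact convex set with affine hull $L$. Let $L^0$ be the linear subspace parallel to $L$, with closed unit ball $B$. Define
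\[
Q[r]=\{v:\ v+rB\subseteq Q\}.
\]
If $v^0\in Q[\varrho]$ and $0<r\le\varrho$, then $(1-r/\varrho)v+(r/\varrho)v^0\in Q[r]$ for all $v\in Q$. So the Hausdorff distance $d_H(Q[r],Q)$ is $O(r)$.

\subsubsection{Absorption and Self Decomposability}

\begin{definition}
A compact convex set $K$ \emph{absorbs} $d$ in direction $\lambda$ if $u+d\in K$ for every $u$ that maximizes $\lambda\cdot u$ on $K$.
\end{definition}

We use two elementary facts. First, if each $K_l$ absorbs $d_l$ in direction $\lambda$, then $\sum_lK_l$ absorbs $\sum_ld_l$, because a maximizer on the sum is a sum of maximizers. In particular, since every set absorbs $0$, adding a summand preserves absorption. Second, let $D$ be a positive diagonal matrix. The maximizer on the ellipsoid $\{u:\|D^{-1}u\|\le1\}$ is $u=D^2\lambda/\|D\lambda\|$. Expanding $\|D^{-1}(u+d)\|^2$ shows that the ellipsoid absorbs $d$ if and only if
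\begin{equation}\label{ell}
\|D\lambda\|\,\|D^{-1}d\|^2\le-2\lambda\cdot d .
\end{equation}
Likewise, for $\lambda,d\in L^0$ with $\|\lambda\|=1$, the ball $sB$ absorbs $d$ if $\|d\|^2\le-2s\lambda\cdot d$.

\begin{lemma}\label{round}
Let $\dim Q\ge1$, and let $K=-K\subseteq rB$ be nonempty, compact and convex. Suppose that for each $v\in Q[r']$ and each unit vector $\lambda\in L^0$ there is a scheme $z$ such that $K$ absorbs $\gamma(v-z(m))$ in direction $\lambda$ for every $m$. Then $Q[r'+3r]\subseteq E^\eta(\delta)$.
\end{lemma}

\begin{proof}
Let $P=Q[r'+3r]$, which we may assume to be nonempty, and let $W=P+3K$. Then $P\subseteq W\subseteq Q[r']$. We check that Lemma \ref{rec}(ii) applies to $W$. Given $v\in W$, let $t$ be the least number in $[1,3]$ with $v\in P+tK$.

If $t=1$, take the scheme for any $\lambda$. Every absorbed vector $d$ lies in $K-K=2K$, so $v+d\in W$.

If $t>1$, then $v$ is not in the interior of $P+tK$ relative to $L$. Otherwise, for some $\xi>0$ and $t'\in[1,t)$, we would have $v+\xi B\subseteq P+tK\subseteq P+t'K+\xi B$. Comparing support functions would give $v\in P+t'K$, a contradiction. So some unit vector $\lambda\in L^0$ is maximized on $P+tK$ at $v$. Write $v=v'+tu$ with $v'\in P$ and $u\in K$. Then $u$ maximizes $\lambda\cdot u$ on $K$. Take the scheme for $(v,\lambda)$. For $d=\gamma(v-z(m))$,
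\[
v+d=v'+(t-1)u+(u+d)\in P+tK\subseteq W .
\]
\end{proof}

The next lemma is the key step. A ball with the same absorption property would need a radius of order $\alpha^2/(\beta\epsilon^2)$.

\begin{lemma}\label{body}
Let $\alpha,\beta>0$ and $0<\epsilon\le1$. There is a compact convex set $K=-K\subseteq\R^n$, contained in the ball of radius $24n^2\alpha^2/(\beta\epsilon)$ around $0$, that absorbs $d$ in direction $\lambda$ whenever
\[
\|\lambda\|=1,\qquad\lambda\cdot d\le-\beta,\qquad
|d_j|\le\frac{\alpha}{\max\{|\lambda_j|,\epsilon\}}\ \text{ for all }j.
\]
\end{lemma}

\begin{proof}
Let $s=12n\alpha^2/\beta$ and $\Theta=\{1,\frac12,\frac14,\dots\}\cap[\epsilon,1]$. For $j\in N$ and $\theta\in\Theta$, let $K_{j,\theta}$ be the ellipsoid with semi-axis $s/\theta$ along $e^j$ and semi-axes $s$ along the other coordinates. Put $K=\sum_{j,\theta}K_{j,\theta}$. Its radius is at most $ns\sum_\theta\theta^{-1}\le2ns/\epsilon$, as required.

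Given $\lambda$ and $d$ as in the statement, define
\[
d^j=d_je^j+\Big(\frac{\lambda\cdot d}{n}-\lambda_jd_j\Big)\lambda .
\]
Then $\sum_jd^j=d$ and $\lambda\cdot d^j=\lambda\cdot d/n\le-\beta/n$. Since $|\lambda_ld_l|\le\alpha$ for every $l$, the coefficient in parentheses is at most $2\alpha$ in absolute value.

Let $\theta$ be the least element of $\Theta$ with $\theta\ge\max\{|\lambda_j|,\epsilon\}$. It is at most twice this maximum, so $\theta|d_j|\le2\alpha$. The diagonal matrix $D$ of $K_{j,\theta}$ therefore satisfies $\|D\lambda\|\le\sqrt2s$ and $\|D^{-1}d^j\|\le4\alpha/s$. Hence
\[
\|D\lambda\|\,\|D^{-1}d^j\|^2\le16\sqrt2\,\alpha^2/s\le2\beta/n\le-2\lambda\cdot d^j .
\]
By (\ref{ell}), $K_{j,\theta}$ absorbs $d^j$. Summing over $j$, $K$ absorbs $d$.
\end{proof}

\subsubsection{Approximating the Bounding Set}

\begin{theorem}\label{cube}
For every finite game and monitoring structure there is a constant $C$ such that, for every $\eta\ge0$ for which $Q^\eta$ has an interior point and every $\delta\in(0,1)$,
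\[
Q^\eta\big[C(1-\delta)^{1/3}\big]\subseteq E^\eta(\delta)\subseteq Q^\eta .
\]
In particular, $d_H(E^\eta(\delta),Q^\eta)=O((1-\delta)^{1/3})$ for each such $\eta$.
\end{theorem}

\begin{proof}
For $\delta<1/2$ the set on the left is empty if $C>2\bar g$. So let $\delta\ge1/2$, and put $\epsilon=\gamma^{1/3}\le1$ and $r'=(2nH+1)\epsilon$. Take $v\in Q^\eta[r']$, a unit vector $\lambda$, and the scheme $z$ of Lemma \ref{size}. The point $v'=v+r'\lambda$ is in $Q^\eta$, so $\mu\cdot v'\le k(\mu)$. Applying (\ref{score}) to $v'$ gives
\begin{equation}\label{slack}
\lambda\cdot(v-z(m))\le-\epsilon\quad\text{for all }m .
\end{equation}
By (\ref{coord}), $|v_j-z_j(m)|\le2H/\max\{|\lambda_j|,\epsilon\}$. Thus $d=\gamma(v-z(m))$ satisfies the conditions of Lemma \ref{body} with $\alpha=2H\gamma$ and $\beta=\gamma\epsilon$. The resulting set $K$ has radius at most $96n^2H^2\gamma/\epsilon^2=96n^2H^2\epsilon$. By Lemma \ref{round},
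\[
Q^\eta\big[(2nH+1+288n^2H^2)\gamma^{1/3}\big]\subseteq E^\eta(\delta).
\]
Since $\gamma\le2(1-\delta)$, the first inclusion follows. The second is Theorem \ref{bound}.
\end{proof}

We now drop the interior point condition. If $Q_*^\eta$ is empty, Theorem \ref{bound} says that there is no $\eta$-USPPE for any $\delta$. The next theorem covers all other cases.

\begin{theorem}\label{general}
Let $\eta\ge0$ and $Q_*^\eta\neq\emptyset$. There are $C,\kappa>0$ such that, for all $\delta$ close to $1$,
\[
Q_*^\eta\big[C(1-\delta)^\kappa\big]\subseteq E^\eta(\delta)\subseteq Q^\eta_* .
\]
If $\dim Q_*^\eta\le1$, then $E^\eta(\delta)=Q_*^\eta$ for all $\delta$ close to $1$. In particular, one can take $\kappa=1/3$ in every two-player game.
\end{theorem}

\begin{proof}
Write $Q=Q_*^\eta$ and $L=L_*$, so that $Q=Q(L)$ and $L=\mathrm{aff}\,Q$.

If $Q=\{v\}$, then $k_L$ is finite, so the constant function $v$ is a scheme and Lemma \ref{rec}(ii) applies. If $Q$ is a segment, let $\pm\lambda$ be the unit vectors of $L^0$, and let $z^\pm$ attain $k_L(\pm\lambda)$. For $v$ in the half of $Q$ on which $\lambda\cdot v$ is larger, $\gamma(v-z^+(m))$ is a nonpositive multiple of $\lambda$. For small $\gamma$ it is shorter than half of $Q$, so $v+\gamma(v-z^+(m))\in Q$. Use $z^-$ on the other half, and apply Lemma \ref{rec}(ii). Together with Theorem \ref{cube}, this proves the last two assertions.

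Let $\dim Q\ge2$. Say that a scheme $z$ with values in $L$ is \emph{$\epsilon$-good} for a unit vector $\lambda\in L^0$ if $\lambda\cdot z(m)>\lambda\cdot v-\epsilon$ for all $m$ and all $v\in Q$. Since $Q=Q(L)$, each $\lambda$ has an $\epsilon$-good scheme. That scheme is also $\epsilon$-good for nearby $\lambda$. By compactness of the sphere,
\[
r(\epsilon)=\inf\big\{r:\text{each unit }\lambda\in L^0\text{ has an $\epsilon$-good }z\text{ with }\max_m\|z(m)\|\le r\big\}
\]
is finite for every $\epsilon>0$.

The set $\mathcal Z^\eta$ is semialgebraic by Lemma \ref{poly}. The set $Q$ and the function $r$ are defined from $\mathcal Z^\eta$ and $L$ by first-order formulas, so they are semialgebraic by the Tarski--Seidenberg theorem. A semialgebraic function on a half-line is eventually bounded by a power of its argument \cite[Proposition 2.6.1]{bcr}. Hence there is an integer $l\geq1$ with $\max\{r(\epsilon),\bar g\}<\epsilon^{-l}$ for all small $\epsilon$.

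Put $\epsilon=\gamma^{1/(2l+2)}$. Given $v\in Q[2\epsilon]$ and a unit vector $\lambda\in L^0$, choose an $\epsilon$-good scheme bounded by $\epsilon^{-l}$. Then $d=\gamma(v-z(m))$ lies in $L^0$ and satisfies $\lambda\cdot d\le-\gamma\epsilon$ and $\|d\|^2\le4\gamma^2\epsilon^{-2l}=4\gamma\epsilon^2$. So the ball $2\epsilon B$ absorbs $d$. Lemma \ref{round} gives $Q[8\epsilon]\subseteq E^\eta(\delta)$.
\end{proof}

\subsection{Optimality of the Rates}

Consider the following two-player game.
\[
\begin{array}{c|ccc}
 & c_1 & c_2 & c_3\\ \hline
r_1 & 1,-1 & 1,-1 & 0,0\\
r_2 & 1,0 & 0,1 & -1,0
\end{array}
\]
Both minmax payoffs are $0$, and $V^*$ is the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. Let $S_i=M_i=A$. All players observe the same signal $y\in A$. With probability $1/2$ it is the action profile played, and otherwise it is uniform on $A$. Call this game $\Gamma_2$.

The game $\Gamma_3$ has an additional player, who chooses $a_3\in\{0,1\}$, does not affect $g_1$ or $g_2$, and earns $\mathbf 1[(a_1,a_2)=(r_2,c_1)]-a_3$. Signals and messages are defined in the same way for the enlarged set $A$. In both games, every signal has probability at least $1/24$ under every action profile.

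\begin{lemma}\label{lower}
Let $0<\eta\le1$. In $\Gamma_2$ and in $\Gamma_3$, for all $\delta$ close to $1$, every $v\in E^\eta(\delta)$ satisfies $v_1<1-(\eta^2\gamma)^{1/3}/17$.
\end{lemma}

\begin{proof}
Let $\epsilon=(\eta^2\gamma)^{1/3}/17$. For $\delta$ close to $1$, we have $\epsilon\le1/12$ and $\gamma\eta\le12\epsilon^2$. Suppose that $\bar v_1=\max\{v_1:v\in E^\eta(\delta)\}\ge1-\epsilon$, and put $t(v)=\bar v_1-v_1$. Since $E^\eta(\delta)\subseteq V^*$, every equilibrium payoff satisfies
\[
t(v)\ge0,\qquad0\le v_2\le1-v_1\le\epsilon+t(v).
\]
Define a concave function $f$ on $[0,\infty)$ by $f(0)=0$ and $f'(t)=\max\{1-t/(48\epsilon^2),\,1/2\}$. Let $v$ minimize
\[
\Psi(v)=f(t(v))-3\epsilon v_2
\]
on $E^\eta(\delta)$, and write $t=t(v)$. The minimum is at most $0$, as one sees at a point with $v_1=\bar v_1$. So $t/2\le3\epsilon(\epsilon+t)\le3\epsilon^2+t/4$. It follows that $t\le12\epsilon^2\le\epsilon$ and $1-v_1\le2\epsilon$.

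Let $b=(a,\rho)$ and $w$ be the first-period profile and the continuation payoffs of an equilibrium with payoff $v$. Put $t_m=t(w(m))$ and
\[
\Delta_m=f(t)+f'(t)(t_m-t)-f(t_m)\ge0 .
\]
From $\Ex_b\Psi(w)\ge\Psi(v)$, $\Ex_bw-v=\gamma(v-g(a))$ and $v_2\ge0$ we obtain
\[
0\le\Ex_b\Delta_m\le\gamma\big[f'(t)(g_1(a)-v_1)+3\epsilon g_2(a)\big].
\]
If $g_1(a)\le0$, the bracket is at most $-5/12+1/4<0$. If $(g_1(a),g_2(a))=(1,-1)$, it is at most $2\epsilon-3\epsilon<0$. Therefore $(a_1,a_2)=(r_2,c_1)$ and $\Ex_b\Delta_m\le2\gamma\epsilon$.

Let $b'$ be player 1's deviation to $r_1$ with the same message strategy. It leaves her stage payoff unchanged, so (\ref{ic}) gives
\[
\Ex_{b'}t_m\ge\Ex_bt_m+\gamma\eta=t+\gamma(1-v_1)+\gamma\eta\ge t+\gamma\eta .
\]
Thus some signal leads to a message profile $m$ with $t_m\ge t+\gamma\eta$. This profile has probability at least $1/24$ under $b$. Since $f''=-1/(48\epsilon^2)$ on the interval $(t,t+\gamma\eta)\subseteq[0,24\epsilon^2]$, we have $\Delta_m\ge(\gamma\eta)^2/(96\epsilon^2)$. Hence $(\gamma\eta)^2/(2304\epsilon^2)\le2\gamma\epsilon$, that is, $\eta^2\gamma\le4608\epsilon^3$. But $\eta^2\gamma=4913\epsilon^3$.
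\end{proof}

\begin{theorem}\label{sharp}
For every $\eta>0$ there is a two-player game in which $Q^\eta$ has an interior point and $d_H(E^\eta(\delta),Q^\eta)\ge c(1-\delta)^{1/3}$ for some $c>0$ and all $\delta$ close to $1$.
\end{theorem}

\begin{proof}
Rescaling payoffs, we may assume $\eta\le1$. By Lemma \ref{lower}, it suffices to show that $Q^\eta=V^*$ in $\Gamma_2$. If $\lambda\le0$, the constant scheme at $(r_1,c_3)$ gives $k(\lambda)\ge0=\max_{V^*}\lambda\cdot v$.

Otherwise, let $a$ maximize $\lambda\cdot g$. If $\lambda$ is a positive multiple of $e^1$, choose $a=(r_1,c_2)$. Let reports be truthful. On matching reports, put $z(y,y)=g(a)+\zeta(y)\tau$, where $\tau=(\lambda_2,-\lambda_1)$. A truthful deviation by $i$ to $a'$ changes the expectation of $z_i$ by $\tau_i(\zeta(a')-\zeta(a))/2$. If $\tau_i\ne0$, we choose $\zeta(a')-\zeta(a)$ to make this change large. If $\tau_i=0$, then $\lambda$ is a positive multiple of $e^i$, and the deviation already costs $1$ in stage payoff. Add a constant to $\zeta$ so that $\Ex_b\zeta=0$.

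On mismatched reports, let $z$ be a large multiple of a strictly positive vector $\xi$ with $\lambda\cdot\xi>0$. Any misreporting causes a mismatch with positive probability, so $z$ is a scheme. It satisfies $\min_m\lambda\cdot z(m)=\lambda\cdot g(a)$. Thus $V^*\subseteq Q^\eta$.
\end{proof}

With three players, the exponent in Theorem \ref{general} must depend on the game.

\begin{theorem}\label{slow}
For every $\eta>0$ and every integer $J\ge1$ there is a three-player constant-sum game in which $Q^\eta_*=Q^\eta$ is a triangle and $d_H(E^\eta(\delta),Q_*^\eta)\ge c(1-\delta)^{1/J}$ for some $c>0$ and all $\delta$ close to $1$.
\end{theorem}

\begin{proof}
The construction is given in the Appendix.
\end{proof}

\section{Uniformly Strict Folk Theorem with Rates}

By Theorems \ref{bound} and \ref{general}, $E^\eta(\delta)$ converges to $V^*$ if and only if $Q_*^\eta=V^*$. We now determine the rate under MOP's sufficient conditions.

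A \emph{mixed deviation} $\phi_i$ from $b$ is a distribution over player $i$'s stage strategies other than $b_i$. Let $\Delta(\phi_i)\in\R^M$ be the change it causes in the distribution of messages. Call $\phi_i$ \emph{costly} if it lowers her expected stage payoff by at least $\eta$.

\begin{definition}[MOP's conditions]\label{cond}
\leavevmode
\begin{enumerate}
\item[(F1)] For each $a$ such that $g(a)$ is an extreme point of $V$, there is $\rho$ such that, at $(a,\rho)$, every $\phi_i$ with $\Delta(\phi_i)=0$ is costly, and $\phi_i$ and $\phi_j$ are both costly whenever $i\ne j$ and $\Delta(\phi_i),\Delta(\phi_j)$ are linearly dependent.
\item[(F2)] Each player $i$ has profiles $\overline a^i$ and $\underline a^i$ with $g_i(\overline a^i)=\max_ag_i(a)$ and $g_i(\underline a^i)=0$, at which any change of her action costs her at least $\eta$.
\item[(F3)] At each of $\overline a^i$ and $\underline a^i$ there is $\rho$ such that every mixed deviation of a player $j\neq i$ that preserves the distribution of $m_{-i}$ is costly.
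\end{enumerate}
\end{definition}

Under these conditions, MOP show that $k(-e^i)=0$ and that $k(\lambda)=\max_a\lambda\cdot g(a)$ for every other unit vector $\lambda$ (their Lemmas 22 and 23). Hence $Q^\eta=V^*$.

\begin{theorem}\label{folk}
Suppose that $V^*$ has an interior point and (F1)--(F3) hold.
\begin{enumerate}
\item[(a)] There is $C$ such that $V^*[C(1-\delta)^{1/3}]\subseteq E^\eta(\delta)$ for all $\delta$. For each $\eta>0$, the exponent cannot be increased within this class of games.
\item[(b)] Suppose also that $\eta>0$ and that each player $i$ has at least two actions, has $\overline a^i$ as the only maximizer of $g_i$, and loses strictly more than $\eta$ by changing her action at $\overline a^i$. Then there is $C$ such that $V^*[C(1-\delta)^{1/2}]\subseteq E^\eta(\delta)$ for all $\delta$.
\end{enumerate}
\end{theorem}

Part (b) covers the whole payoff set, including the boundary where individual rationality binds. Strictness helps there, because (F2) supplies a profile that gives the punished player a payoff well below her minmax.

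We first treat the directions that are far from the coordinate axes. For $b=(a,\rho)$, let $X_i(b)$ be the polyhedron of transfers $x_i\in\R^M$ such that $g_i(a)+\Ex_bx_i-\eta\ge g_i(a')+\Ex_{b'}x_i$ for all deviations by $i$. If $x:M\to\R^n$ satisfies these inequalities for all nontrivial deviations, then $z=g(a)+\Ex_bx-x$ is a scheme.

\begin{lemma}\label{regular}
Assume (F1) and fix $\theta>0$. There is a bounded set of schemes with the following property. If $\|\lambda\|=1$ and $\sum_{j\ne i}|\lambda_j|\ge\theta$, where $|\lambda_i|=\max_j|\lambda_j|$, then one of them satisfies $\lambda\cdot z(m)=\max_a\lambda\cdot g(a)$ for all $m$.
\end{lemma}

\begin{proof}
Let $g(a)$ be an extreme point of $V$ that maximizes $\lambda\cdot g$, and take $b=(a,\rho)$ from (F1). For $j\ne i$ and $t\ne0$, consider the system $y\in X_i(b)$, $ty\in X_j(b)$. If it had no solution, Farkas' lemma would give mixed deviations $\phi_i,\phi_j$ and weights $q_i,q_j\ge0$ with
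\[
q_i\Delta(\phi_i)+tq_j\Delta(\phi_j)=0,\qquad q_i(G_i+\eta)+q_j(G_j+\eta)>0,
\]
where $G_i$ and $G_j$ are the expected gains in stage payoff. By (F1), each deviation with positive weight is costly, a contradiction. Dividing $j$'s constraints by $|t|$ and applying Hoffman's bound, we obtain solutions that are uniformly bounded for $|t|\ge1/n$.

Put $\sigma=\sum_{j\ne i}|\lambda_j|$ and $t_j=-\mathrm{sgn}(\lambda_j)\lambda_i/\sigma$, with $\mathrm{sgn}(0)=1$. Then $1/n\le|t_j|\le1/\theta$. Let $y^j$ be such a solution for $(j,t_j)$, and set
\[
x_j=t_jy^j\in X_j(b),\qquad x_i=\sum_{j\ne i}\frac{|\lambda_j|}{\sigma}\,y^j\in X_i(b).
\]
Then $\lambda\cdot x(m)=0$ for all $m$, and $x$ is uniformly bounded. Take $z=g(a)+\Ex_bx-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{folk}]
(a) The inclusion is Theorem \ref{cube}. For optimality, rescale so that $\eta\le1$. By Lemma \ref{lower}, it suffices to check the hypotheses in $\Gamma_3$. Here $V^*$ contains $(0,0,0)$, $(1,0,0)$, $(0,1,0)$ and $(1,0,1)$, so it has an interior point. Condition (F2) holds with $\underline a^i=(r_1,c_3,0)$ for all $i$, $\overline a^1=(r_1,c_2,0)$, $\overline a^2=(r_2,c_2,0)$ and $\overline a^3=(r_2,c_1,0)$.

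Let $\rho$ be truthful. If $\phi_i$ misreports with positive probability, then $\Delta(\phi_i)$ is positive at a profile in which $i$ disagrees with the other two players, and every $\Delta(\phi_j)$ with $j\ne i$ vanishes there. If $\phi_i$ never misreports, then $\Delta(\phi_i)$ is positive at the unanimous report of some $(a_i',a_{-i})$, and $\Delta(\phi_j)$ vanishes there for every truthful $\phi_j$ with $j\neq i$. So $\Delta(\phi_i)$ and $\Delta(\phi_j)$ are always linearly independent. In both cases $\phi_i$ also changes the joint distribution of $m_i$ and any one other message. Thus (F1) and (F3) hold.

(b) Enlarging $C$ if necessary, we need only consider $\delta$ close to $1$. Put $\epsilon=\gamma^{1/2}$, and fix a small $\theta>0$ that is independent of $\delta$. Take $v\in V^*[(2nH+1)\epsilon]$ and a unit vector $\lambda$. Choose $i$ with $|\lambda_i|$ maximal, so that $|\lambda_i|\ge1/\sqrt n$, and let $\sigma=\sum_{j\ne i}|\lambda_j|$. There are four cases.

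\emph{Case 1: $\sigma\ge\theta$.} Use the scheme of Lemma \ref{regular}.

\emph{Case 2: $\sigma<\theta$ and $\lambda_i>0$.} For small $\theta$, the profile $\overline a^i$ maximizes $\lambda\cdot g$. By (F3) and Farkas' lemma (MOP, Lemma 21), there are $b=(\overline a^i,\rho)$ and fixed transfers $x_j\in X_j(b)$, $j\ne i$, that depend only on $m_{-i}$. Put $x_i=-\sum_{j\ne i}\lambda_jx_j/\lambda_i$, which is $O(\theta)$. Player $i$'s deviations in message alone are trivial. For small $\theta$, her deviations in action still cost at least $\eta$. We obtain a uniformly bounded scheme with $\lambda\cdot z(m)=\max_a\lambda\cdot g(a)$ for all $m$.

\emph{Case 3: $\sigma<\theta$, $\lambda_i<0$ and $|\lambda_j|<\epsilon$ for all $j\ne i$.} Use the scheme of Lemma \ref{size}. Its entries are bounded by $\sqrt nH$, and it satisfies (\ref{slack}) by the argument given there.

In these three cases, $d=\gamma(v-z(m))$ satisfies $\lambda\cdot d\le-\gamma\epsilon$ and $\|d\|=O(\gamma)$, uniformly in $v$ and $\lambda$. So a single ball of radius $O(\gamma/\epsilon)$ absorbs $d$.

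\emph{Case 4: $\sigma<\theta$, $\lambda_i<0$ and $|\lambda_j|\ge\epsilon$ for some $j\ne i$.} Use the scheme of Lemma \ref{size} again. Now $\mu$ has at least two nonzero coordinates, so $k(\mu)=\max_a\mu\cdot g(a)$. Changing $i$'s action at $\underline a^i$ gives a profile $a'$ with $g_i(a')\le-\eta$. Since $v_i\ge0$,
\[
k(\mu)-\mu\cdot v\ge\mu\cdot(g(a')-v)\ge\eta/\sqrt n-2\bar g\theta .
\]
For small $\theta$ and $\epsilon$, (\ref{score}) gives $\lambda\cdot(v-z(m))\le-\eta/(2\sqrt n)$. Lemma \ref{body}, with $\alpha=2H\gamma$ and $\beta=\gamma\eta/(2\sqrt n)$, yields a set of radius $O(\gamma/\epsilon)$ that absorbs $d$.

The sum of this set and the ball absorbs $d$ in all four cases, and has radius $O(\gamma/\epsilon)=O(\epsilon)$. Lemma \ref{round} completes the proof.
\end{proof}

\section{Discussion}

\textbf{The Two Bounding Sets Can Differ}

\medskip

MOP's conclusion is false without an interior point. Take the common interest game of \cite{fm}: three players have two actions each, and all earn $1$ if their actions agree and $0$ otherwise. Let monitoring be as in $\Gamma_3$, and let $0<\eta<1/2$.

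Condition (F1) holds as before, so Lemma \ref{regular} gives $k(\lambda)=\max_a\lambda\cdot g(a)$ off the coordinate axes. A constant scheme gives $k(e^i)=1$. For $-e^i$, let $a$ be a profile at which the other two players choose different actions, and let reports be truthful. Let $\chi(m)$ indicate that a majority reports $a$. Then $z_i=2\eta(\Ex_b\chi-\chi)$ and $z_j=4(\Ex_b\chi-\chi)$, $j\neq i$, define a scheme, so $k(-e^i)\ge-2\eta$. Thus $Q^\eta$ contains $(t,t,t)$ for all $t\in[2\eta,1]$, and $L_1$ is the diagonal.

At any action profile, some player earns $1$ or can obtain $1$ by deviating. By (\ref{basic}), every scheme with values in $L_1$ has $\max_mz_1(m)\ge1$. Therefore $E^\eta(\delta)=Q_*^\eta=\{(1,1,1)\}$ for all $\delta$.

\medskip

\textbf{Scope of the Rates}

\medskip

Since the constant in Theorem \ref{cube} is independent of $\eta$, that theorem also applies when the required strictness varies with $\delta$. The lower bounds, on the other hand, are worst-case statements for fixed $\eta>0$. Particular games can converge faster, and we do not determine the exact rate of each individual game.

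\section*{Appendix}

\textbf{Proof of Theorem \ref{slow}}

\medskip

By rescaling we may take $\eta=1$. We define a zero-sum game. Adding constants restores the minmax normalization, which plays no role here. The idea is that the incentive constraints form a chain of $J$ links, each of which multiplies the required transfers by $1/\theta$ in the direction $-(1,\theta,0)$.

\medskip

\emph{Payoffs.} Each player has three \emph{basic} actions $o,\alpha,\beta$, and two identical copies of each of $J$ \emph{tests}. Let
\[
g(o,o,o)=0,\qquad g(\alpha,\alpha,\alpha)=v^\alpha=(0,1,-1),\qquad g(\beta,\beta,\beta)=v^\beta=(1,-1,0).
\]
If exactly two players choose the same basic action, they earn $1$ each and the third player earns $-2$. The one exception is a test played against $(o,o)$, which gives everyone $0$. All remaining profiles give everyone $0$. Let $T=\mathrm{co}\{0,v^\alpha,v^\beta\}$ and $L=\{v:v_1+v_2+v_3=0\}$.

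\medskip

\emph{Signals.} First an outcome $y\in\{0,\dots,2J\}$ is drawn. It equals $0$ unless a test is played against $(o,o)$. After player 1's test $l$, it is uniform on $\{2l-2,2l-1\}$. After player 2's test $l$, it is uniform on $\{2l-1,2l\}$. After player 3's test $l$, it equals $2l$.

To give the marginals full support, we encode $y$ in the manner of secret sharing \cite{sh}. Let $h=3(2J+1)$, let $q>2^{h+1}$ be a prime, and let $Y=\{2,4,\dots,2^h\}\subseteq\mathbb Z_q$. The differences of ordered pairs of distinct elements of $Y$ are all distinct. Divide $Y$ into triples of \emph{labels}, one triple for each outcome. Given $y$, draw one of its labels $\tau$ uniformly, and independently draw $r$ uniformly from $\mathbb Z_q$. Player $i$ observes $s_i=r+i\tau$, and $M_i=S_i=\mathbb Z_q$. Each $s_i$ is uniform and independent of $(y,\tau)$.

For a message profile $m$, the \emph{slope} of a pair $i\ne j$ is $(m_i-m_j)/(i-j)\in\mathbb Z_q$. Under truthful reports all three slopes equal $\tau$. Say that $m$ \emph{exposes} $i$ if the slope of the other two players is the only slope in $Y$. A deviation by $i$ from truthful reporting never exposes anyone else.

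If $i$ reports $s_i+e$ with $e\ne0$, the two slopes that involve her become $\tau+e/(i-j)$, $j\neq i$. By the property of differences, each of these lies in $Y$ for at most one $\tau\in Y$. So at least one of the three labels of any outcome exposes her. Every untruthful message strategy therefore exposes $i$ with probability at least $1/(3q)$, whatever her action.

\medskip

\emph{Step 1: $Q^\eta\subseteq T$.} If $a$ has a scheme, any change of action that preserves the signal distribution must cost at least $1$. This excludes profiles that contain a test, since its copy is available. It also excludes basic profiles that are not unanimous. At such a profile, either a lone dissenter gains by conforming, or all three actions differ and a player gains by matching another. So only the three unanimous basic profiles can have schemes, and (\ref{basic}) gives $Q^\eta\subseteq T$.

\medskip

\emph{Step 2: $T\subseteq Q(L)$.} The constant functions $v^\alpha$ and $v^\beta$ are schemes. They cover every $\lambda$ that is maximized on $T$ at one of these vertices. Up to a positive factor and a multiple of $(1,1,1)$, any other $\lambda$ equals $-(1,\theta,0)$ with $0<\theta<1$. Write $\psi(v)=v_1+\theta v_2$. We need a scheme for $(o,o,o)$ with values in $L$ and with $\psi(z(m))\le0$ for all $m$.

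For values $\bar z(y)\in L$ attached to the outcomes, with $\bar z(0)=0$, the constraints for the tests read
\begin{equation}\label{chain}
\begin{aligned}
\bar z_1(2l-2)+\bar z_1(2l-1)&\ge2,\\
\bar z_2(2l-1)+\bar z_2(2l)&\ge2,\\
-\bar z_1(2l)-\bar z_2(2l)&\ge1,
\end{aligned}
\qquad l=1,\dots,J.
\end{equation}
Define $\bar z$ recursively by imposing equality in (\ref{chain}) together with $\psi(\bar z(2l-1))=0$. By induction, $\bar z_1(2l-1)>0$, $\bar z_2(2l-1)<0$, $\bar z_2(2l)>0$ and $\bar z_1(2l)<0$. Hence $\psi(\bar z(2l))=-1-(1-\theta)\bar z_2(2l)<0$.

The vector $\xi=(\theta,-1,1-\theta)\in L$ has $\psi(\xi)=0$ and no zero coordinate. Let $z(m)=\bar z(y)$ if all three slopes equal a label of $y$. If $m$ exposes $i$, let $z(m)$ be a multiple of $\xi$ with a large positive $i$th coordinate. Otherwise let $z(m)=0$. With truthful reports, $\Ex_bz=0$. Untruthful deviations satisfy their constraints because they expose the deviator. Truthful tests satisfy theirs by (\ref{chain}), and truthful deviations to $\alpha$ or $\beta$ cost $2$ in stage payoff. So $z$ is the required scheme. With Step 1, this gives $Q^\eta=Q(L)=T$, and hence $Q_*^\eta=T$.

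\medskip

\emph{Step 3: the lower bound.} The set $E^\eta(\delta)$ contains $v^\alpha$. Let $\theta=\gamma^{1/J}$, and take $\delta$ so large that $\theta\le1/2$. Let $v$ minimize $\psi$ on $E^\eta(\delta)$, and suppose that $\psi(v)<\theta$.

The scheme $z$ of Lemma \ref{rec}(i), for a profile $(a,\rho)$, takes values in $L$. It satisfies $\psi(z(m))\le\psi(v)<\theta$ for all $m$, so $\psi(g(a))<\theta$. Since $\psi(v^\alpha)=\theta$ and $\psi(v^\beta)=1-\theta\geq\theta$, Step 1 shows that $a=(o,o,o)$.

Let $\bar z(y)$ be the expectation of $z(\rho(s))$ conditional on the outcome $y$. Then $\bar z(0)=0$ and $\psi(\bar z(y))<\theta$. The deviations that play a test and keep $\rho_i$ give (\ref{chain}). Put $u_l=-\bar z_1(2l)$, so that $u_0=0$. We obtain successively
\[
\bar z_1(2l-1)\ge2+u_{l-1},\qquad
\bar z_2(2l-1)\le1-\frac{2+u_{l-1}}{\theta},\qquad
u_l\ge1+\bar z_2(2l)\ge\frac{2+u_{l-1}}{\theta}.
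\]
Thus $u_J\ge2\theta^{-J}=2/\gamma$. On the other hand, $v_1$ and $w_1(m)$ lie in $[0,1]$, so (\ref{cont}) gives $-z_1(m)=-v_1+(w_1(m)-v_1)/\gamma\le1/\gamma$ for all $m$. This is a contradiction.

Hence $\psi\ge\gamma^{1/J}$ on $E^\eta(\delta)$. The distance from $0\in T$ to $E^\eta(\delta)$ is therefore at least $\frac12(1-\delta)^{1/J}$. \ \rule{0.5em}{0.5em}

\end{document}
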